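\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ht}{\widetilde{H}^{s,p}(\Omega;\R^m)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Short proofs for fractional $p$-biharmonic systems]{Fractional $p$-biharmonic systems: short proofs of unique continuation and single measurement uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kar, Railo and Zimmermann proved that one exterior measurement distinguishes two ordered, semicontinuous conformal coefficients of an anisotropic fractional $p$-biharmonic system. We give a short proof of their theorem for all $1<p<\infty$ and $s\in\R_+\setminus2\N$. It includes a proof of the unique continuation property (UCP) of the fractional Laplacian in the spaces $H^{r,p}(\R^n)$, on which the theorem rests. The UCP is obtained for all noninteger orders at once by expanding the Poisson kernel in a binomial series, with no Carleman estimate, weighted Sobolev space or polynomial approximation. The inverse problem then needs only one comparison of energies.
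\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $1<p<\infty$ and $s>0$, and write $L=(-\Delta)^{s/2}$. The \emph{anisotropic fractional $p$-biharmonic operator} of Kar, Railo and Zimmermann \cite{KRZ} sends $u\colon\R^n\to\R^m$ to $LJ_\sigma(u)$, where the \emph{flux} is
\begin{equation}\label{eq:flux}
 J_\sigma(u):=\sigma\,|A^{1/2}Lu|^{p-2}A\,Lu .
\end{equation}
Throughout, $A\in L^\infty(\R^n;\R^{m\times m})$ is fixed, symmetric and uniformly positive definite. A \emph{conformal coefficient} is a function $\sigma\in L^\infty(\R^n)$ with a positive lower bound. For $s=2$, $m=1$ and $A=\sigma=1$ one recovers the classical operator $\Delta(|\Delta u|^{p-2}\Delta u)$. Given a bounded open set $\Omega\subset\R^n$ with exterior $\Omega_e=\R^n\setminus\overline\Omega$, consider the problem
\begin{equation}\label{eq:ext}
\begin{aligned}
 LJ_\sigma(u)&=0&&\text{in }\Omega,\\
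 u&=u_0&&\text{in }\Omega_e .
\end{aligned}
\end{equation}
The inverse problem is to determine $\sigma$ from the exterior Dirichlet-to-Neumann (DN) map $\Lambda_\sigma$, which records $LJ_\sigma(u)$ outside $\Omega$.

The main theorem of \cite{KRZ} gives uniqueness for ordered coefficients from a single measurement. The purpose of this note is to simplify its proof, including the proof of the underlying UCP. No result of \cite{KRZ} is used. Section~\ref{sec:main} states the results and compares the proofs with earlier ones, and Section~\ref{sec:prelim} collects standard facts. The UCP is proved in Section~\ref{sec:ucp}, and the inverse problem is treated in Section~\ref{sec:inverse}. A complete proof of the main theorem consists of formula \eqref{eq:kernel}, Proposition~\ref{prop:ucp} and Section~\ref{sec:proofmain}.

\section{Main results and comparison with earlier proofs}\label{sec:main}

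\subsection{On unique continuation}

The first two statements are \cite[Theorems 2.2 and 2.3]{KRZ}.

\begin{theorem}[UCP]\label{thm:ucp}
Suppose that $\alpha\in\R_+\setminus\N$, $r\in\R$, $1\le q<\infty$ and $u\in H^{r,q}(\R^n)$. If $u$ and $(-\Delta)^\alpha u$ both vanish in some nonempty open set $V$, then $u=0$.
\end{theorem}

\begin{corollary}[UCP for the system]\label{cor:ucp}
Suppose that $1<p<\infty$, $s\in\R_+\setminus2\N$ and $u_1,u_2\in H^{s,p}(\R^n;\R^m)$, and let $\sigma$ be a conformal coefficient. If $J_\sigma(u_1)=J_\sigma(u_2)$ and $LJ_\sigma(u_1)=LJ_\sigma(u_2)$ in some nonempty open set, then $u_1=u_2$.
\end{corollary}

Results of this type go back to Riesz \cite{Rie}, who used the Kelvin transform. There are three main lines of later proofs.

The first uses the Caffarelli--Silvestre extension \cite{CS} and R\"uland's Carleman estimates \cite{Rul}. Ghosh, Salo and Uhlmann \cite{GSU} treated $q=2$ and $0<\alpha<1$ in this way. Higher orders were reduced to that case in \cite{CMR}, and the range $q>2$ was added in \cite{KRZ}. Uhlmann and Zimmermann \cite{UZ} recently used the extension to treat the full tail class. The second line, due to Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU}, applies powers of the Laplacian to the heat semigroup formula and solves a moment problem in time.

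The third line is elementary and is the closest to this note. It was followed by Ilmavirta and M\"onkk\"onen \cite{IM} for Riesz potentials, and by Berger and Schilling \cite{BS} and Prasad \cite{Pra} for orders $0<\alpha<1$. One shows by an induction over multi-indices that the derivatives of the kernel $|y|^{-a}$ span all the functions $y^\beta|y|^{-a-2|\beta|}$. One then concludes by polynomial approximation in the inverted variable $y/|y|^2$.

We also differentiate the kernel, but need only the radial identity
\begin{equation}\label{eq:radial}
 \Delta|x|^{-b}=b(b+2-n)|x|^{-b-2},\qquad x\ne0,
\end{equation}
which is one of the steps of the induction in \cite{BS}. Our observation is that the integrals produced by \eqref{eq:radial} are exactly the coefficients in the binomial expansion of the Poisson integral. The Poisson integral therefore vanishes on an open set, and we finish by analytic continuation in the half-space, as in \cite{GSU,KRZ}. The binomial series thus replaces the Carleman estimate of the first line, and it makes the multi-index induction and the density argument of the third unnecessary. The extension equation is never used, so higher orders need no separate reduction. We have not seen this shortcut in the literature.

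\subsection{On the exterior data inverse problem}

The main theorem is the following.

\begin{theorem}[Single measurement]\label{thm:main}
Suppose that $1<p<\infty$ and $s\in\R_+\setminus2\N$. Let $\sigma_1\ge\sigma_2$ be conformal coefficients whose difference $\sigma_1-\sigma_2$ is lower semicontinuous in an open set $D\subset\R^n$. If a nonzero $u_0\in C_c^\infty(\Omega_e;\R^m)$ satisfies
\begin{equation}\label{eq:data}
 \langle\Lambda_{\sigma_1}u_0,u_0\rangle=\langle\Lambda_{\sigma_2}u_0,u_0\rangle,
\end{equation}
then $\sigma_1=\sigma_2$ in $D\setminus\supp u_0$.
\end{theorem}

This contains \cite[Theorem 2.4]{KRZ}. There $\sigma_1$ is lower and $\sigma_2$ is upper semicontinuous in $D$, the function $u_0$ is supported in an open set $W\subset\Omega_e$, and $\Lambda_{\sigma_1}u_0|_W=\Lambda_{\sigma_2}u_0|_W$. Testing this equality with $u_0$ gives \eqref{eq:data}, and the conclusion there concerns the set $D\setminus W\subset D\setminus\supp u_0$. The global result \cite[Theorem 2.5]{KRZ} also follows.

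\begin{corollary}[Global uniqueness]\label{cor:global}
Let $p,s,\sigma_1,\sigma_2$ be as in Theorem~\ref{thm:main} with $D=\R^n$, and let $W\subset\Omega_e$ be open and nonempty. If $\Lambda_{\sigma_1}u_0|_W=\Lambda_{\sigma_2}u_0|_W$ for every $u_0\in C_c^\infty(W;\R^m)$, then $\sigma_1=\sigma_2$ in $\R^n$.
\end{corollary}

The plan of combining monotonicity with the UCP, applied to the flux inside $\Omega$ and to the solution outside, is that of \cite{KRZ}. It follows the work of Guo, Kar and Salo \cite{GKS} on the $p$-Laplace equation. The proof in \cite{KRZ} relies on the harder, lower half of a two-sided estimate for $\Lambda_{\sigma_1}-\Lambda_{\sigma_2}$, which is obtained by optimizing over an auxiliary parameter. We work with the solution for the \emph{larger} coefficient. Then the easy half of that estimate, with the indices exchanged, is enough. This half is just Dirichlet's principle, a familiar source of monotonicity (see e.g.\ \cite{CFP}). We also avoid the strong monotonicity inequalities and the distinction between $p\ge2$ and $p<2$.

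\section{Preliminaries}\label{sec:prelim}

\subsection{Bessel potential spaces and the kernel of the fractional Laplacian}

Let $\langle D\rangle^r$ and $(-\Delta)^\alpha$ be the Fourier multipliers with symbols $(1+|\xi|^2)^{r/2}$ and $|\xi|^{2\alpha}$, and let $H^{r,q}(\R^n)=\langle D\rangle^{-r}L^q(\R^n)$. For $\alpha>0$ and $1\le q<\infty$, the operator $(-\Delta)^\alpha$ is bounded from $H^{r,q}$ to $H^{r-2\alpha,q}$. Moreover, $\|u\|_{H^{s,p}}$ is comparable to $\|u\|_{L^p}+\|Lu\|_{L^p}$; see \cite[Chapter V, \S3]{Ste}. By density of Schwartz functions,
\begin{equation}\label{eq:duality}
 \langle(-\Delta)^\alpha f,\varphi\rangle=\int_{\R^n}f\,(-\Delta)^\alpha\varphi\,dy
 \qquad\text{for } f\in L^q(\R^n),\ \varphi\in\mathcal S(\R^n).
\end{equation}

We use the classical fact that for $\alpha\in\R_+\setminus\N$ there is a constant $c\neq0$ such that
\begin{equation}\label{eq:kernel}
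 (-\Delta)^\alpha\varphi(y)=c\int_{\R^n}\frac{\varphi(x)}{|x-y|^{n+2\alpha}}\,dx
 \qquad\text{for }\varphi\in C_c^\infty(\R^n),\ y\notin\supp\varphi .
\end{equation}
Indeed, $(-\Delta)^\alpha\varphi=K*\varphi$ with $K=\mathcal F^{-1}|\xi|^{2\alpha}$. The distribution $K$ is $O(n)$-invariant and homogeneous of degree $-n-2\alpha$, so it equals $c|x|^{-n-2\alpha}$ away from the origin. If $c$ were zero, then $K$ would be supported at the origin and $|\xi|^{2\alpha}$ would be a polynomial, which it is not.

\subsection{Weak solutions and the DN map}

Let $\Ht$ be the closure of $C_c^\infty(\Omega;\R^m)$ in $H^{s,p}(\R^n;\R^m)$. Its elements vanish a.e.\ outside $\Omega$. For $u\in H^{s,p}(\R^n;\R^m)$ the flux $J_\sigma(u)$ belongs to $L^{p'}(\R^n;\R^m)$, and it vanishes exactly where $Lu$ does. A \emph{weak solution} of \eqref{eq:ext} is a function $u\in u_0+\Ht$ such that
\begin{equation}\label{eq:weak}
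 \int_{\R^n}J_\sigma(u)\cdot L\varphi\,dx=0\qquad\text{for all }\varphi\in\Ht .
\end{equation}
The DN map is defined by $\langle\Lambda_\sigma u_0,g\rangle=\int_{\R^n}J_\sigma(u)\cdot Lg\,dx$ for $g\in H^{s,p}(\R^n;\R^m)$.

The proofs below apply to any weak solutions, so well-posedness is needed only to justify this notation. We recall the standard argument. The fractional Poincar\'e inequality states that $\|\varphi\|_{L^p}\le C\|L\varphi\|_{L^p}$ for all $\varphi\in\Ht$; see \cite[Lemma 3.3]{ARS} and \cite[Lemma 5.4]{RZ}. Hence the continuous functional $\int\sigma|A^{1/2}Lu|^p\,dx$ is coercive and strictly convex on $u_0+\Ht$. By reflexivity it has a unique minimizer. By convexity, being a minimizer is equivalent to the Euler--Lagrange equation \eqref{eq:weak}.

\subsection*{Conventions}
We write $\R_+=(0,\infty)$, $\N=\{1,2,\dots\}$ and $p'=p/(p-1)$. The expression $|\eta|^{p-2}\eta$ is zero at $\eta=0$. Scalar operators and statements are applied to vector fields componentwise.

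\section{Unique continuation principles}\label{sec:ucp}

\subsection{Unique continuation for the fractional Laplacian}

The inverse problem requires only the case $r=0$ of Theorem~\ref{thm:ucp}, which we prove first.

\begin{proposition}\label{prop:ucp}
Let $\alpha\in\R_+\setminus\N$, $1\le q<\infty$ and $f\in L^q(\R^n)$. If $f=(-\Delta)^\alpha f=0$ in a nonempty open set $V$, then $f=0$.
\end{proposition}

\begin{proof}
We may assume that $V$ is a ball. Put $a=n+2\alpha$. Since $a>n$, H\"older's inequality shows that $f(y)(1+|y|)^{-a}$ is integrable. For $b\ge a$ define
\[
 G_b(x)=\int_{\R^n\setminus V}\frac{f(y)}{|x-y|^{b}}\,dy,\qquad x\in V.
\]
Here $|x-y|\gtrsim1+|y|$ locally uniformly in $x\in V$, so we may differentiate under the integral. By \eqref{eq:duality}, \eqref{eq:kernel} and Fubini's theorem, $cG_a=(-\Delta)^\alpha f=0$ in $V$. By \eqref{eq:radial} we have $\Delta G_b=b(b+2-n)G_{b+2}$, and the factor is positive. Hence $G_{a+2k}=0$ in $V$ for all $k=0,1,2,\dots$.

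Now consider
\[
 F(x,t)=\int_{\R^n}\frac{f(y)}{(|x-y|^2+t)^{a/2}}\,dy,\qquad x\in\R^n,\ t>0 .
\]
If $x\in V$ and $0<t<\dist(x,\partial V)^2$, then the binomial series of $(1+t|x-y|^{-2})^{-a/2}$ converges uniformly in $y\notin V$. Therefore
\[
 F(x,t)=\sum_{k=0}^\infty\binom{-a/2}{k}\,t^k\,G_{a+2k}(x)=0 .
\]
So $F$ vanishes on a nonempty open subset of the half-space $\R^n\times\R_+$.

The function $F$ is real analytic in this half-space. Indeed, on the open set of $(z,\tau)\in\C^n\times\C$ with $\re\tau>|\im z|^2$ we have, locally uniformly,
\[
 \re\Big(\sum_{j=1}^n(z_j-y_j)^2+\tau\Big)=|\re z-y|^2+\re\tau-|\im z|^2\gtrsim1+|y|^2,
\]
so the integral defining $F$ extends holomorphically to that set. It follows that $F\equiv0$.

Finally, $\varepsilon^{2\alpha}F(\cdot,\varepsilon^2)$ is the convolution of $f$ with $\varepsilon^{-n}P(\cdot/\varepsilon)$, where $P(y)=(1+|y|^2)^{-a/2}$ is positive and integrable. It converges to $\|P\|_{L^1}f$ in $L^q$ as $\varepsilon\to0$. Thus $f=0$.
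\end{proof}

For $0<\alpha<1$, the function $\varepsilon^{2\alpha}F(x,\varepsilon^2)$ is a constant multiple of the Caffarelli--Silvestre extension of $f$ at height $\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
Let $\rho_\varepsilon$ be a standard mollifier and let $B\Subset V$ be a ball. The function $f=u*\rho_\varepsilon=(\langle D\rangle^ru)*(\langle D\rangle^{-r}\rho_\varepsilon)$ lies in $L^q$. For small $\varepsilon$, both $f$ and $(-\Delta)^\alpha f=((-\Delta)^\alpha u)*\rho_\varepsilon$ vanish in $B$. Proposition~\ref{prop:ucp} gives $u*\rho_\varepsilon=0$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Unique continuation for the fractional \texorpdfstring{$p$}{p}-biharmonic operator}

This subsection is not needed for the inverse problem.

\begin{proof}[Proof of Corollary~\ref{cor:ucp}]
Proposition~\ref{prop:ucp} with $\alpha=s/2$ and $q=p'$ gives $J_\sigma(u_1)=J_\sigma(u_2)$ in $\R^n$. The map $\eta\mapsto|\eta|^{p-2}\eta$ is injective and $A^{1/2}$ is invertible, so $u=u_1-u_2$ satisfies $Lu=0$. Every Schwartz function whose Fourier transform has compact support in $\R^n\setminus\{0\}$ is of the form $L\varphi$ with $\varphi\in\mathcal S$. By \eqref{eq:duality}, $\widehat u$ is therefore supported at the origin. So $u$ is a polynomial in $L^p$, and hence zero.
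\end{proof}

\section{The inverse problem for ordered coefficients}\label{sec:inverse}

\subsection{Uniqueness from a single measurement}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j=1,2$ let $u_j$ be a weak solution of \eqref{eq:ext} with coefficient $\sigma_j$, and put $w_j=A^{1/2}Lu_j$.

\emph{Step 1: $Lu_1=0$ a.e.\ on $\{\sigma_1>\sigma_2\}$.}
The functions $u_0,u_1,u_2$ differ by elements of $\Ht$. So by \eqref{eq:weak} and \eqref{eq:data}, the integral $\int J_{\sigma_j}(u_j)\cdot Lu_i\,dx$ has the same value $E$ for all $j\in\{1,2\}$ and $i\in\{0,1,2\}$. Taking $i=j$ gives $E=\int\sigma_1|w_1|^p\,dx=\int\sigma_2|w_2|^p\,dx$. Taking $j=2$ and $i=1$ gives, by Young's inequality,
\[
 E=\int_{\R^n}\sigma_2|w_2|^{p-2}w_2\cdot w_1\,dx\le\frac{E}{p'}+\frac1p\int_{\R^n}\sigma_2|w_1|^p\,dx .
\]
Hence $\int\sigma_1|w_1|^p\,dx=E\le\int\sigma_2|w_1|^p\,dx$. Since $\sigma_1\ge\sigma_2$, the claim follows.

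\emph{Step 2: unique continuation.}
By lower semicontinuity, the set
\[
 O=\{x\in D\setminus\supp u_0\,;\ \sigma_1(x)>\sigma_2(x)\}
\]
is open, and $Lu_1=0$ in $O$ by Step~1. Suppose that $O\ne\emptyset$. Recall that $u_1=u_0$ a.e.\ outside $\Omega$, and note that $\alpha=s/2\notin\N$.

If $O$ does not meet $\Omega$, then $u_1=Lu_1=0$ in $O$. If $O$ meets $\Omega$, then the flux $v=J_{\sigma_1}(u_1)\in L^{p'}$ vanishes in $O\cap\Omega$, and so does $Lv$ by \eqref{eq:weak}. Proposition~\ref{prop:ucp} gives $v=0$, that is, $Lu_1=0$ in $\R^n$. Then $u_1=Lu_1=0$ outside the compact set $\overline\Omega\cup\supp u_0$.

In both cases $u_1$ and $Lu_1$ vanish in a nonempty open set, so $u_1=0$ by Proposition~\ref{prop:ucp}. This contradicts $u_1=u_0\not\equiv0$ in $\Omega_e$. Hence $O$ is empty.
\end{proof}

\subsection{Global uniqueness}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Apply Theorem~\ref{thm:main} to two nonzero functions in $C_c^\infty(W;\R^m)$ with disjoint supports. Every point of $\R^n$ lies outside at least one of the two supports.
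\end{proof}

\end{document}
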